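\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Zeros of Partition Polynomials]{Zeros of Partition Polynomials and the Riemann Hypothesis for $L(s,\chi_4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the limiting distribution of the zeros of partition polynomials under qualitative hypotheses that hold for primes, powers and almost periodic sets of parts. For prime parts, the zeros in the unit disk accumulate only on curves if and only if $L(s,\chi_4)$ satisfies the Riemann hypothesis. For odd squarefree parts they accumulate on an open set, unconditionally.
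\end{abstract}
\maketitle

Give each partition of $n$ into parts from a set $S$ the weight $z^k$, where $k$ is its number of parts, and let $Q_n(z)$ be the total weight. With $a_m=1_S(m)$, these partition polynomials are generated by
\[
P(z,q)=1+\sum_{n=1}^\infty Q_n(z)q^n=\prod_{m=1}^\infty\frac1{(1-zq^m)^{a_m}}.
\]
Stanley noticed that for $S=\mathbb N$ their zeros gather along curves. Boyer and Goh \cite{BG} described the curves, and Boyer and Parry \cite{BP1,BP2} treated this case, plane partitions and arithmetic progressions. The general tool is Parry's polynomial form of Meinardus' theorem \cite{Parry}. It divides the open unit disk $\D$ into phases, according to which roots of unity $q$ dominate. In these examples the zeros in $\D$ accumulate only on phase boundaries and branch cuts. Bridges, Craig, Folsom and Rolen \cite[\S3.1]{BCFR} ask what happens for other natural products.

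We recall one case. Let $\mathcal Z$ be the set of $z\in\D$ such that every neighborhood of $z$ contains zeros of infinitely many $Q_n$. Put
\[
f_1(z)=\Re\sqrt{\Li_2(z)},\qquad f_2(z)=\Re\sqrt{\Li_2(-z)},\qquad f_4(z)=\tfrac12\Re\sqrt{\Li_2(-z^2)},
\]
where $\Li_a(z)=\sum_{l\ge1}z^l/l^a$ and the roots are principal. Let $R_j\subset\D$ be the open set where $f_j$ exceeds the other two functions, and let $\mathcal C=\D\setminus(R_1\cup R_2\cup R_4)$. The set $\mathcal C$ is a network of curves, and $R_4$ contains all points of $\D$ close to $\pm i$.

\begin{theorem}[Boyer and Parry \cite{BP2}]
For partitions into odd parts, $\mathcal Z=\mathcal C$.
\end{theorem}

Parry's theorem needs each additive twist of $\sum a_mm^{-u}$ to continue past $\Re u=0$ with at most one simple pole. This rules out the primes and the squarefree numbers. We remove the Dirichlet series from the theory. As in the work of Roth and Szekeres \cite{RS} and Vaughan \cite{Vprimes} at $z=1$, we use exact saddle points. The main difficulty is that several arcs can tie to first order throughout a phase, while their relative size is no longer given by an explicit formula. We show that for almost all $n$ they do not cancel enough to change the distribution of the zeros, unless an explicit exponential sum vanishes.

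Such ties also break the known description of $\mathcal Z$. For prime parts the tie on $R_4$ is decided by $\sum_p\chi(p)e^{-pw}$, where $\chi=\chi_4$ is the nonprincipal character modulo $4$. Chebyshev conjectured that this sum tends to $-\infty$ as $w\to0^+$. Hardy and Littlewood \cite{HL} and Landau \cite{Landau} proved that his conjecture is equivalent to the Riemann hypothesis for $L(u,\chi)$. We prove that the same hypothesis decides whether $\mathcal Z$ has interior.

Yang \cite{Yang} found an earlier link between partitions and the Riemann hypothesis, through the error term at $z=1$ for von Mangoldt weights. Sign patterns of $Q_n$ at roots of unity were studied for $S=\mathbb N$ in \cite{BFG}, and competing arcs for signed partitions in \cite{Daniels}.

\section{Statement of Main Theorems}

Write $e(x)=e^{2\pi ix}$, and let $\theta$ range over $\mathbb R/\mathbb Z$. Let $a_m$ be complex numbers such that
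\[
g(\theta,w)=\sum_{m=1}^\infty a_me(m\theta)e^{-mw}
\]
converges for $\Re w>0$. Fix $s>0$ and a positive continuous function $V$ with $V(xt)/V(t)\to x^{-s}$ as $t\to0^+$, for each $x>0$. We call the sequence \emph{regular} if the following hold as $t\to0^+$.
\begin{enumerate}
\item $\sup_\theta|g(\theta,t)|=O(V(t))$.
\item The limit $c(\theta)=\lim g(\theta,t)/V(t)$ exists for each $\theta$.
\item For each $\epsilon>0$ there are a finite set $E$ and a $T>0$ such that $|g(\theta,t)|\le\epsilon V(t)$ whenever $t\le1/T$ and $\dist(\theta,E)\ge Tt$.
\end{enumerate}
All sequences below are regular. Choose $t_n\to0$ with $nt_n\sim sV(t_n)$, and put
\[
\lambda_n=nt_n,\qquad\kappa=\frac{s+1}s.
\]
Then $\lambda_n$ is regularly varying of index $1/\kappa$. For $|z|\le1$ define
\[
F_\theta(z,w)=\log P(z,e(\theta)e^{-w})=\sum_{l=1}^\infty\frac{z^l}lg(l\theta,lw),\qquad
\Phi_\theta(z)=\sum_{l=1}^\infty\frac{c(l\theta)z^l}{l^{s+1}}.
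\]

\begin{prop}\label{arcs}
a) For each $\theta$, $F_\theta(z,t_nv)/\lambda_n\to\Phi_\theta(z)/(sv^s)$, uniformly for $|z|\le1$ and locally uniformly for $\Re v>0$.

b) For each $\epsilon>0$ there are a finite set $E'$ and a $T>0$ such that $|F_\theta(z,t)|\le\epsilon V(t)$ whenever $|z|\le1$, $t\le1/T$ and $\dist(\theta,E')\ge Tt$. In particular $|\Phi_\theta|\le\epsilon$ for $\theta\notin E'$.
\end{prop}

The next definition adapts the one in \cite{Parry}.

\begin{mydef}
Let $L_\theta=\Phi_\theta^{1/(s+1)}$ be the principal root, and let $U=\max_\theta\Re L_\theta$. By Proposition \ref{arcs}(b), $U$ is continuous and nonnegative on $\overline\D$. A \emph{class} $\Theta$ is the finite set of all $\theta$ that share one nonzero function $\Phi_\theta$. Its \emph{phase} $R(\Theta)$ is the open set of $z\in\D$ such that $\Phi_\theta(z)\notin(-\infty,0]$ and $\Re L_\theta(z)>\Re L_{\theta'}(z)$ for all $\theta\in\Theta$ and $\theta'\notin\Theta$.

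Suppose $U(z_0)>0$. A \emph{dominant pair} $(\theta,L)$ at $z_0$ consists of a $\theta$ with $\Re L_\theta(z_0)=U(z_0)$ and a continuous branch $L$ of $\Phi_\theta^{1/(s+1)}$ near $z_0$. We require $L(z_0)=L_\theta(z_0)$, except that the conjugate value is also allowed when $\Phi_\theta(z_0)<0$. There are finitely many dominant pairs.
\end{mydef}

\begin{theorem}\label{asymp}
Let $|z_0|\le1$ and $U(z_0)>0$. Uniformly in a neighborhood of $z_0$ in $\overline\D$,
\[
Q_n(z)=\sum_{(\theta,L)}(1+o(1))\sqrt{\frac{t_nL(z)}{2\pi(s+1)n}}\;e(-n\theta)\exp\bigl(F_\theta(z,w)+nw\bigr).
\]
The sum is over the dominant pairs at $z_0$. In each term, $w$ is the solution of $\partial_wF_\theta(z,w)=-n$ with $w\sim t_nL(z)$.
\end{theorem}

Put $u_n=\lambda_n^{-1}\log|Q_n|$. Let $\mu_n=\Delta u_n/2\pi$ be the measure with mass $1/\lambda_n$ at each zero of $Q_n$, counted with multiplicity.

\begin{theorem}\label{zeros}
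Let $\Omega\subset\D$ be an open set in which $\{U>0\}$ is dense. Let $\mathcal N$ be the set of $n$ such that $\sum_{\theta\in\Theta}e(n\theta)\ne0$ for every phase $R(\Theta)$ that meets $\Omega$. As $n\to\infty$ in $\mathcal N$ outside a set of natural density zero,
\[
u_n\to\kappa U\ \text{ in }L^1_{\rm loc}(\Omega),\qquad\mu_n\to\frac\kappa{2\pi}\Delta U\ \text{ vaguely on }\Omega.
\]
If $\inf_\Omega U>0$, then $\mathcal N$ contains almost all multiples of some positive integer.
\end{theorem}

\begin{remark}
The restriction to $\mathcal N$ cannot be dropped. For partitions into even parts, $Q_n$ vanishes identically when $n$ is odd.
\end{remark}

For our two main examples no $n$ has to be excluded.

\begin{theorem}\label{alln}
Let the parts be the primes, with $\lambda_n=\sqrt{2n/\log n}$, or the odd squarefree numbers, with $\lambda_n=2\sqrt n/\pi$. Then $U=\max(f_1,f_2,f_4)$. As $n\to\infty$ through all integers, $u_n\to2U$ in $L^1_{\rm loc}(\D)$ and $\mu_n\to\Delta U/\pi$ vaguely on $\D$. The support of the limit is $\mathcal C$.
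\end{theorem}

Thus a compact subset of $\D\setminus\mathcal C$ contains only $o(\lambda_n)$ zeros. Whether it contains any is a finer question.

\begin{theorem}\label{RH}
For partitions into primes, the following are equivalent.
\begin{enumerate}
\item[(i)] The Riemann hypothesis holds for $L(u,\chi)$.
\item[(ii)] $\mathcal Z=\mathcal C$.
\item[(iii)] For every large $n\equiv3\pmod4$, more partitions of $n$ into primes have a number of parts $\equiv0\pmod4$ than have a number of parts $\equiv2\pmod4$.
\end{enumerate}
If they fail, then $\mathcal Z=\mathcal C\cup R_4$.
\end{theorem}

\begin{theorem}\label{sqfree}
For partitions into odd squarefree parts, $\mathcal Z=\mathcal C\cup R_4$. In particular $\mathcal Z$ has nonempty interior.
\end{theorem}

\begin{remark}\label{data}
We use two standard facts about low zeros. The first zero $\frac12+14.13\ldots i$ of $\zeta$ is simple. The only nontrivial zeros of $L(u,\chi)$ with $|\Im u|\le10$ are $\frac12\pm6.02\ldots i$; see \cite{Rumely}.
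\end{remark}

\section{Examples}

Let $A(x,\theta)=\sum_{m\le x}a_me(m\theta)$, so that $g(\theta,t)=\int_0^\infty A(y/t,\theta)e^{-y}dy$. Suppose $a_m\ge0$ and $A(x,0)$ is regularly varying of index $s$. By dominated convergence, the sequence is regular with $V(t)=g(0,t)$ if two conditions hold:
\begin{itemize}
\item $A(x,\theta)/A(x,0)$ has a limit for each $\theta$, which is then $c(\theta)$;
\item for each $\epsilon$ there are a finite $E$ and a $T$ with $|A(x,\theta)|\le\epsilon A(x,0)$ whenever $x\ge T$ and $\dist(\theta,E)\ge T/x$.
\end{itemize}

\subsection{Admissible Sequences}
A sequence that is admissible in the sense of \cite{Parry} is regular with $V(t)=t^{-s_0}$, provided its residues $A_{h,k}$ tend to zero as the reduced denominator $k$ grows. Indeed, given $\theta$ and $\delta>0$, choose $k\le\delta/t$ with $|\theta-h/k|\le t/(k\delta)$, and put $w=t-2\pi i(\theta-h/k)$. Moving the Mellin integral to $\Re u=\sigma_0$ gives
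\[
g(\theta,t)=\Gamma(s_0)A_{h,k}w^{-s_0}+O\bigl((\delta/t)^{s_0}\bigr)+O_\delta(1),
\]
and (1)--(3) follow.

\subsection{Perfect Powers}
The $d$-th powers are regular with $s=1/d$, by Weyl's inequality and the usual major arc estimates \cite[Chapters 2 and 4]{Vbook}. Here $c(h/k)=k^{-1}\sum_{y=1}^ke(hy^d/k)$, and $c$ vanishes at irrational points. For a prime $p$,
\[
\sum_{h=1}^{p-1}\Phi_{h/p}(z)=(p-1)p^{-s-1}\Li_{s+1}(z^p).
\]
Hence $U(z)>0$ whenever $z^p>0$, and $\{U>0\}$ is dense in $\D$.

\subsection{Almost Periodic Sequences}
Suppose $a_m\ge0$ has positive mean, and is a limit of trigonometric polynomials in the seminorm $\limsup x^{-1}\sum_{m\le x}|\cdot|$. Summing geometric series shows that it is regular with $s=1$. Since $\Phi_0=\Li_2$, the set $\{U>0\}$ is dense. This covers the squarefree numbers. It also covers Beatty sequences of irrational slope, for which $c$ is nonzero at some irrational points.

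\subsection{Primes and Odd Squarefree Numbers}
The primes are regular with $s=1$, by the Siegel--Walfisz theorem and Vinogradov's estimate \cite[Chapter 3]{Vbook}. The odd squarefree numbers are almost periodic, of density $4/\pi^2$. In both cases $c$ vanishes at irrational points, and $c(h/k)=c_k$ for reduced $h/k$, where $c_k$ is multiplicative. For the primes, $c_k=\mu(k)/\varphi(k)$. For the odd squarefree numbers, $c_2=-1$, $c_p=c_{p^2}=-1/(p^2-1)$ for odd $p$, and $c_k=0$ at all other prime powers. So in both cases
\[
\Phi_0(z)=\Li_2(z),\qquad\Phi_{1/2}(z)=\Li_2(-z),\qquad\Phi_{\pm1/4}(z)=\tfrac14\Li_2(-z^2).
\]

\begin{lemma}\label{phases}
For these two sequences, $\Re L_\theta(z)<\max(f_1(z),f_2(z))$ whenever $4\theta\ne0$ and $0<|z|\le1$. Hence the phases are $R_1$, $R_2$ and $R_4$. Moreover $f_4(i)>f_1(i)=f_2(i)$, and every point of $R_4$ has the form $\pm i\xi$ with $|\arg\xi|<\pi/8$.
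\end{lemma}

The proof is in the last section.

\section{Proof of Proposition \ref{arcs} and Theorem \ref{asymp}}

Assumption (1), Potter's bound for regularly varying functions, and the exponential decay of $g(\theta,t)$ for $t\ge1$ give
\begin{equation}\label{potter}
|g(\theta,lt)|\le Cl^{-s/2}V(t)\qquad(l\ge1,\ 0<t\le1).
\end{equation}
Since $g(\theta,w)=g(\theta-\Im w/2\pi,\Re w)$, the functions $g(\theta,tv)/V(t)$ are locally bounded on $\Re v>0$. By (2) and Vitali's theorem they converge to $c(\theta)v^{-s}$. Summing over $l$ with the help of \eqref{potter} proves (a).

For (b), choose $l_0$ so that the terms with $l>l_0$ contribute at most $\epsilon V(t)/2$. Apply (3), with a small multiple of $\epsilon$, to the other terms. We may take $E'=\{\theta:l\theta\in E\text{ for some }l\le l_0\}$, because $\dist(l\theta,E)\ge l\dist(\theta,E')$. This proves the proposition.

The following inequality is Parry's \cite{Parry}.

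\begin{lemma}\label{line}
Let $L=\Phi^{1/(s+1)}$ and $\Re v=\alpha>0$. Then
\[
\Re(\Phi v^{-s})\le\alpha^{-s}\max(\Re L,0)^{s+1}.
\]
If $\Re L=\alpha$, equality holds only at $v=L$ and, when $\Phi<0$, at $v=\bar L$.
\end{lemma}
\begin{proof}
With $b=\arg\Phi$ and $\psi=\arg v$, the left side is $|\Phi|\alpha^{-s}\cos^s\psi\cos(b-s\psi)$. It vanishes at $\psi=\pm\pi/2$. At a critical point $(s+1)\psi=b+j\pi$ with $j\in\mathbb Z$, and the value is $(-1)^j|\Phi|\alpha^{-s}\cos^{s+1}\psi$. So a positive maximum has $j$ even and $|\psi|$ as small as possible.
\end{proof}

Together with Proposition \ref{arcs}, this gives for each fixed $\alpha>0$
\begin{equation}\label{maxmod}
\max_{|q|=e^{-\alpha t_N}}\log|P(z,q)|\le\lambda_N\Bigl(\frac{U(z)^{s+1}}{s\alpha^s}+o(1)\Bigr),
\end{equation}
uniformly on $\overline\D$. Cauchy's inequality, with $\alpha$ chosen from a fine finite set, then gives
\begin{equation}\label{upper}
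u_n\le\kappa U+o(1)\quad\text{uniformly on }\overline\D.
\end{equation}

We use Laplace's method in the following form. Let $f$ range over a uniformly bounded family of holomorphic functions on $|v-v_0|<3\eta$, with $\Re f''\ge c>0$ and with $|f'(v_0)|$ sufficiently small. Then $f$ has exactly one critical point $v_*$, and uniformly as $\Lambda\to\infty$,
\begin{equation}\label{laplace}
\int_{v_0-i\eta}^{v_0+i\eta}e^{\Lambda f(v)}dv\sim i\sqrt{\frac{2\pi}{\Lambda f''(v_*)}}\,e^{\Lambda f(v_*)}.
\end{equation}
Indeed $|f'(v)-f'(v')|\ge c|v-v'|$, so $v_*$ exists and is close to $v_0$. Slide the segment horizontally until it meets $v_*$. The horizontal pieces are exponentially smaller than the right side, and the bound $\Re f(v_*+iy)\le\Re f(v_*)-cy^2/2$ justifies the Gaussian approximation.

Now let $\alpha=U(z_0)>0$, and apply Cauchy's formula on $|q|=e^{-\alpha t_N}$. By Proposition \ref{arcs}(b), $\log|P|\le\lambda_N\alpha/(2s)$ outside finitely many arcs $q=e(\theta)e^{-t_Nv}$ with $v$ bounded. On those arcs use Proposition \ref{arcs}(a) and Lemma \ref{line}. For small $\eta$ we obtain a $\delta>0$ such that, for $z$ near $z_0$ and $n/N$ near $1$,
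\begin{equation}\label{local}
Q_n(z)=\sum_{(\theta,L)}e(-n\theta)I_{\theta,L}(z,n/N)+O\bigl(e^{\lambda_N(\kappa\alpha-\delta)}\bigr),
\end{equation}
where
\[
I_{\theta,L}(z,x)=\frac{t_N}{2\pi i}\int_{L(z_0)-i\eta}^{L(z_0)+i\eta}\exp\bigl(F_\theta(z,t_Nv)+\lambda_Nxv\bigr)dv.
\]
The exponent divided by $\lambda_N$ tends to $\Phi_\theta(z)/(sv^s)+xv$. This function has the critical point $L(z)x^{-1/(s+1)}$. For $x=1$ its second derivative there is $(s+1)/L(z)$, which has positive real part. So \eqref{laplace} applies, and for $z$ near $z_0$ and complex $x$ near $1$,
\begin{equation}\label{size}
\log|I_{\theta,L}(z,x)|=\lambda_N\bigl(\kappa\Re(L(z)x^{1/\kappa})+o(1)\bigr).
\end{equation}
Take $N=n$. By \eqref{size}, the error in \eqref{local} is exponentially smaller than each term when $z$ is close to $z_0$. Formula \eqref{laplace} now gives Theorem \ref{asymp}.

\section{Proof of Theorem \ref{zeros}}

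We pass from growth to zeros by potential theory, as in \cite{Sokal}.

\begin{lemma}\label{potential}
Let $\mathcal B$ be a family of closed disks such that every nonempty open subset of $\Omega$ contains one of them. Suppose that $\max_B(u_n-\kappa U)\to0$ for each $B\in\mathcal B$, along a sequence of $n$. Then $u_n\to\kappa U$ in $L^1_{\rm loc}(\Omega)$ and $\mu_n\to\kappa\Delta U/2\pi$ along that sequence.
\end{lemma}
\begin{proof}
By \eqref{upper} and the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{Hor}, each subsequence has a further subsequence converging in $L^1_{\rm loc}$ to a subharmonic $u\le\kappa U$. The same theorem gives $\max_B(u-\kappa U)\ge\limsup\max_B(u_n-\kappa U)=0$. Thus $u=\kappa U$ on a dense set, and then everywhere by upper semicontinuity. Now take Laplacians.
\end{proof}

The phases are dense in $\{U>0\}$. To see this, note that locally only finitely many classes matter, and that their functions $\Phi_\theta$ are real only on a nowhere dense set. Suppose $\Re L_\theta=\Re L_{\theta'}$ on a disk where both roots are holomorphic. Then $L_\theta-L_{\theta'}$ is constant. Both roots tend to $0$ when continued along a path to $z=0$, so the constant is $0$ and $\Phi_\theta=\Phi_{\theta'}$.

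Given countably many sets of density zero, there is one set of density zero that contains all but finitely many elements of each. So the convergence in Theorem \ref{zeros} follows from the next lemma.

\begin{lemma}\label{generic}
Let $B\subset\D$ be a closed disk with center $z_0\in R(\Theta)$, and let $\epsilon>0$. Call $n$ bad if $\sum_{\theta\in\Theta}e(n\theta)\ne0$ and $u_n\le\kappa U-\epsilon$ on $B$. The bad $n$ have density zero.
\end{lemma}
\begin{proof}
Put $L_0=L_\theta(z_0)$ for $\theta\in\Theta$, and $\alpha=\Re L_0$. Split $\Theta$ into its equivalence classes $\Theta_1,\dots,\Theta_d$ modulo $\mathbb Q$, and pick $\theta_j\in\Theta_j$. Choose $k$ so that $k\theta$ is constant on each $\Theta_j$. Fix a residue $r$ modulo $k$, and put $\sigma_j=\sum_{\theta\in\Theta_j}e(-r\theta)$. If every $\sigma_j$ vanishes, no $n\equiv r$ is bad. So assume $\sigma_1\ne0$.

\emph{Step 1: one large coefficient.} Let $w=t_NL_0$ and
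\[
\Psi_N(z)=\sum_{\theta\in\Theta_1}e(-r\theta)\exp\bigl(F_\theta(z,w)-F_{\theta_1}(z,w)\bigr).
\]
By Proposition \ref{arcs}(a), $|\Psi_N|\le e^{o(\lambda_N)}$ on all of $\D$. Also $\Psi_N(0)=\sigma_1$. By the two-constants theorem, the maximum of $|\Psi_N|$ on any fixed disk in $\D$ is $e^{o(\lambda_N)}$. Hence there are points $z_N\to z_0$ with $|\Psi_N(z_N)|=e^{o(\lambda_N)}$.

Take $q=e(\theta_1)e^{-w}$ in the identity
\[
\sum_{n\equiv r}Q_n(z_N)q^n=\frac1k\sum_{j=1}^ke(-rj/k)P(z_N,e(j/k)q).
\]
The terms with $\theta_1+j/k\in\Theta$ have a sum of modulus $|\Psi_N(z_N)P(z_N,q)|/k=e^{\lambda_N(\alpha/s+o(1))}$. The other terms are exponentially smaller, by Lemma \ref{line}.

On the left, the terms with $|n/N-1|>\eta$ have an exponentially smaller sum, for any fixed $\eta>0$. This follows from Cauchy's inequality and \eqref{maxmod} with $\alpha$ replaced by $\alpha\mp y$ for small $y>0$, since
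\[
\frac{\alpha^{s+1}}{s(\alpha\mp y)^s}\mp(1\pm\eta)y=\frac\alpha s-\eta y+O(y^2).
\]
Therefore some $n\equiv r$ with $n\sim N$ has $|Q_n(z_N)|\ge e^{\lambda_N(\kappa\alpha-o(1))}$.

\emph{Step 2: most coefficients.} Define
\[
\psi_j(x)=e^{-\kappa\lambda_NL_0x^{1/\kappa}}\sum_{\theta\in\Theta_j}e(-r\theta)I_{\theta,L_\theta}(z_N,x).
\]
Fix a small $\varrho>0$. By \eqref{size}, $\log|\psi_j|\le o(\lambda_N)$ on $|x-1|\le10\varrho$. For $n\equiv r$ and $|n/N-1|\le\varrho$, equation \eqref{local} becomes
\begin{equation}\label{spread}
e^{-\kappa\lambda_NL_0(n/N)^{1/\kappa}}Q_n(z_N)=\sum_je(-(n-r)\theta_j)\psi_j(n/N)+O(e^{-c\lambda_N}).
\end{equation}
Suppose a positive proportion of these $n$ are bad, for infinitely many $N$. Pass to a subsequence on which each $\lambda_N^{-1}\log\max_{|x-1|\le\varrho}|\psi_j|$ has a limit in $[-\infty,0]$. Move the terms with a negative limit into the error. By Step 1 at least one term remains.

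Let $\psi$ be one of the remaining functions, and let $x_*$ be its maximum point in $|x-1|\le\varrho$. By Jensen's formula, $\psi$ has $o(\lambda_N)$ zeros $x_i$ in $|x-x_*|<8\varrho$. Write $\psi=e^\phi\prod(x-x_i)$ in that disk. The maximum principle gives $\Re\phi\le o(\lambda_N)$, and $\Re\phi(x_*)\ge-o(\lambda_N)$. By the Borel--Carath\'eodory inequality, $\Re\phi$ and $\phi'$ are $o(\lambda_N)$ on $|x-x_*|\le4\varrho$.

Discard the $o(N)$ integers within $\log N$ of some $Nx_i$. Over the other $n$, the mean of $\sum_i\bigl|\log|n/N-x_i|\bigr|$ is $o(\lambda_N)$, and the mean of $\sum_i|n-Nx_i|^{-1}$ is $O(\lambda_NN^{-1}\log N)=o(1)$. So for all but $o(N)$ values of $n$,
\begin{equation}\label{slow}
|\psi(n/N)|=e^{o(\lambda_N)},\qquad\psi((n+b)/N)\sim\psi(n/N)\quad\text{for bounded }b.
\end{equation}

\emph{Step 3: separating the terms.} Apply Szemer\'edi's theorem \cite{Sz} in blocks of fixed length. It gives bad integers $n,n+b,\dots,n+(d-1)b$ that satisfy \eqref{slow}, with $b$ a bounded positive multiple of $k$. At these integers the left side of \eqref{spread} is exponentially small. The numbers $e(b\theta_j)$ are distinct, so their Vandermonde matrix is invertible. Hence every remaining $\psi_j(n/N)$ is exponentially small, which contradicts \eqref{slow}.
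\end{proof}

Finally, if $\inf_\Omega U>0$, only finitely many phases meet $\Omega$. Take a common $k$ and $r=0$, so that every $\sigma_j$ is positive. By the same Vandermonde argument, the multiples of $k$ with $\sum_\Theta e(n\theta)=0$ contain no progression of length $d$. They therefore have density zero.

\section{Proof of Theorem \ref{alln}}

From now on the parts are the primes or the odd squarefree numbers. At each point of $R_1\cup R_2$ there is one dominant pair. By Theorem \ref{asymp}, $u_n\to2U$ locally uniformly there, and $\mathcal Z$ does not meet $R_1\cup R_2$.

The support of $\Delta U$ is $\mathcal C$. Indeed $U$ is harmonic on each $R_j$. At a nonzero point of $\mathcal C$, two distinct harmonic functions $f_j\le U$ are equal to $U$. By the minimum principle, $U$ is not harmonic near that point. The origin is a limit of such points on the imaginary axis.

By Lemma \ref{potential} it remains to study $R_4$. By conjugation we need only consider its upper half.

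\subsection{The Two Arcs}
Write $z=i\xi$ with $0<|\xi|\le1$ and $|\arg\xi|\le\pi/8$. Let $L(z)=\frac12\sqrt{\Li_2(\xi^2)}$. Since $|\Li_2(y)/y-1|\le\zeta(2)-1$ for $|y|\le1$,
\begin{equation}\label{angle}
|\arg L(z)-\arg\xi|\le\tfrac12\arcsin(\zeta(2)-1)<0.36.
\end{equation}
In particular $|\arg L|<\pi/4$. Put $F_\pm=F_{\pm1/4}$, and let $w_\pm\sim t_nL(z)$ solve $\partial_wF_\pm=-n$. Define
\[
G_\pm=F_\pm(z,w_\pm)+nw_\pm,\qquad D_n(z)=G_+-G_-.
\]
On the upper half of $R_4$, and at $z=i$, Theorem \ref{asymp} reads
\begin{equation}\label{twoarcs}
Q_n(z)=\sqrt{\frac{t_nL(z)}{4\pi n}}\Bigl((1+o(1))i^{-n}e^{G_+}+(1+o(1))i^ne^{G_-}\Bigr).
\end{equation}
With $h(w)=\sum a_m\chi(m)e^{-mw}$, the two arcs differ by
\begin{equation}\label{Y}
Y(z,w)=F_+(z,w)-F_-(z,w)=-2\sum_{l\text{ odd}}\frac{\xi^l}lh(lw).
\end{equation}
In closed subsectors of $\Re w>0$, the function $h$ is $O(1/|w|)$ and decays exponentially at infinity. A dot will denote the operator $w\partial_w$.

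\begin{lemma}\label{gap}
Evaluate $Y$ and its derivatives at $(z,w_+)$. Locally uniformly in $z$,
\begin{align}
D_n&=Y+O\bigl(|\dot Y|^2/(\lambda_n|z|)\bigr)=Y+o(|\dot Y|),\label{gap1}\\
D_n'&=\partial_zY+(L'/L+o(1))\dot Y\qquad(|z|<1).\label{gap2}
\end{align}
If $\xi>0$, then $G_\pm=G_\pm^\circ-a_2\log(1+z)+o(1)$ with $G_\pm^\circ$ real.
\end{lemma}
\begin{proof}
Between $w_-$ and $w_+$, Proposition \ref{arcs}(a) gives $\partial_w^2F_-\sim2n/w_+$ and $\partial_z\partial_wF_-=-2n(L'/L+o(1))$. The saddle point equations give
\[
-\partial_wY(z,w_+)=\partial_wF_-(z,w_+)-\partial_wF_-(z,w_-).
\]
Hence $\dot Y=-(2+o(1))n(w_+-w_-)=o(\lambda_n|z|)$. Taylor expansion of $F_-+nw$ at $w_-$ gives \eqref{gap1}. The identity $D_n'=\partial_zF_+(z,w_+)-\partial_zF_-(z,w_-)$ gives \eqref{gap2}.

For $\xi>0$, the function $F_\pm^\circ=F_\pm+a_2\log(1+ze^{-2w})$ is real on $w>0$. Let $G_\pm^\circ$ be the critical value of $F_\pm^\circ+nw$ near $t_nL(z)$. It is the minimum of this convex function over real $w$ with $w/t_n$ near $L(z)$. Along the linear homotopy from $F_\pm^\circ$ to $F_\pm$, the critical value has derivative $-a_2\log(1+z)+o(1)$.
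\end{proof}

Let $\mathcal D(u)=\sum a_m\chi(m)m^{-u}$, so that $h$ has Mellin transform $\Gamma\mathcal D$. For odd squarefree parts put $\mathcal D^*=\mathcal D$ and $h^*=h$. For primes put $\mathcal D^*=-\mathcal D'$ and $h^*(w)=\sum_p\chi(p)(\log p)e^{-pw}$. In the prime case, Frullani's integral for $\log(pw)$ gives
\begin{equation}\label{frullani}
h^*(w)=h(w)\log\frac1w+\int_0^\infty\bigl(e^{-y}h(w)-h((1+y)w)\bigr)\frac{dy}y.
\end{equation}

\subsection{The Biased Case}
Here we carry the argument of Hardy and Littlewood into a sector.

\begin{lemma}\label{bias}
Let the parts be the primes, and assume the Riemann hypothesis for $L(u,\chi)$. Then $\Re D_n\to+\infty$ locally uniformly for $0<|\xi|\le1$ and $|\arg\xi|\le\pi/8$.
\end{lemma}
\begin{proof}
All estimates are for $w\to0$ in closed subsectors of $\Re w>0$. The function $\mathcal D(u)-\log L(u,\chi)+\frac12\log\zeta(2u)$ is holomorphic and bounded for $\Re u\ge2/5$. So $\mathcal D$ has only logarithmic singularities on $\Re u=\frac12$, and its integrals over unit vertical segments grow at most polynomially. Move the inverse Mellin integral to that line. The Riemann--Lebesgue lemma gives $h(w)=o(|w|^{-1/2})$, and Cauchy's estimate gives the same bound for $\dot h$. Thus the integral in \eqref{frullani} is $o(|w|^{-1/2})$.

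Apply the explicit formula to $h^*$, removing the squares of primes by the prime number theorem. We obtain
\[
-h(w)\log\frac1{|w|}=\frac{\sqrt\pi}2w^{-1/2}+\sum_\rho\Gamma(\rho)w^{-\rho}+o(|w|^{-1/2}),
\]
where $\rho=\frac12+i\gamma$ runs over the nontrivial zeros. The Hadamard product gives
\[
\sum_{\gamma>0}\frac1{\frac14+\gamma^2}=\frac12\log\frac4\pi+\frac12\Gamma'(1)+\frac{L'}L(1,\chi)=0.0777\ldots.
\]
Also $|\Gamma(\rho)|\le\sqrt{2\pi}e^{-\pi|\gamma|/2}$, and $|\gamma|>6$ by Remark \ref{data}. For $|\phi|\le\pi/4$ it follows that
\[
\sum_\rho|\Gamma(\rho)|e^{\gamma\phi}\le\sqrt{2\pi}\cdot0.078\cdot\max_{\gamma\ge6}\bigl(\tfrac14+\gamma^2\bigr)\bigl(e^{-\pi\gamma/4}+e^{-3\pi\gamma/4}\bigr)<0.064.
\]

Take $w=w_+$ and $\phi=\arg w$. By \eqref{angle}, for large $n$ we have $|\phi|\le\pi/4$ and $\cos(\arg\xi-\phi/2)>0.92$. We may sum the asymptotic formula for $h$ in \eqref{Y}, since $|h(lw)|\log(1/|w|)\ll(1+\log l)|lw|^{-1/2}$. Using $\sum_{l\text{ odd}}l^{-3/2}<1.69$, we get
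\[
\frac{|w|^{1/2}\log(1/|w|)}{2|\xi|}\Re Y\ge\frac{\sqrt\pi}2(0.92-0.69)-1.69\cdot0.064-o(1)>0.09.
\]
Finally $\dot Y\ll|w|^{-1/2}/\log(1/|w|)$, so \eqref{gap1} completes the proof.
\end{proof}

In this case \eqref{twoarcs} shows that $u_n\to2U$ locally uniformly on $R_4$, and that $\mathcal Z$ does not meet $R_4$.

\subsection{The Oscillatory Case}
In the remaining case, either the parts are odd and squarefree, or they are prime and the Riemann hypothesis for $L(u,\chi)$ is false. We call this the oscillatory case.

\begin{lemma}\label{kernel}
In the oscillatory case there are $\beta\in(0,1)$ and a positive function $\vartheta$ on $(0,\infty)$ with the following properties.
\begin{enumerate}
\item[a)] $\vartheta$ decays faster than every power at $0$ and at $\infty$, and $\tilde\vartheta(u)=\int_0^\infty\vartheta(x)x^{u-1}dx$ is entire of order one.
\item[b)] $\tilde\vartheta\mathcal D^*$ is holomorphic and bounded on $\beta\le\Re u\le2$.
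\item[c)] $\mathcal D^*$ has a simple pole $u_0$ with $\beta<\Re u_0<1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For primes, let $u_0$ be a zero of $L(u,\chi)$ with $\Re u_0>\frac12$, and take $\beta\in(\frac12,\Re u_0)$. Then $\mathcal D^*(u)+L'(u,\chi)/L(u,\chi)$ is bounded for $\Re u\ge\beta$. By Jacobi's identity,
\[
\vartheta(x):=x\sum_{k\ge1}k\chi(k)e^{-\pi k^2x^2/4}=xe^{-\pi x^2/4}\prod_{k\ge1}(1-e^{-2\pi kx^2})^3>0.
\]
Its transform is $\frac12(4/\pi)^{(u+1)/2}\Gamma(\frac{u+1}2)L(u,\chi)$.

For odd squarefree parts, $\mathcal D(u)=L(u,\chi)/((1-4^{-u})\zeta(2u))$. Let $\beta=1/5$, and let $2u_0$ be the first zero of $\zeta$. Remark \ref{data} gives (c). Take Riemann's kernel
\[
\vartheta(x)=\sum_{k\ge1}(2\pi^2k^4x^2-3\pi k^2x)e^{-\pi k^2x},\qquad\tilde\vartheta(u)=u(2u-1)\pi^{-u}\Gamma(u)\zeta(2u).
\]
It is positive term by term for $x\ge1$, and $\vartheta(1/x)=x^{1/2}\vartheta(x)$.
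\end{proof}

The next lemma, with Lemma \ref{potential}, completes the proof of Theorem \ref{alln}.

\begin{lemma}\label{nocancel}
In the oscillatory case, $\max_B(u_n-2U)\to0$ for each closed disk $B\subset R_4$.
\end{lemma}
\begin{proof}
Write $t=t_n$, $\lambda=\lambda_n$, $\ell=\log(1/t)$ and $W=\exp(\ell^{0.55})$.

\emph{Step 1: a lower bound for $h$.} We claim that for all large $n$,
\begin{equation}\label{hlarge}
\max_{tW^{-4}\le w\le tW^{-2}}|h(w)|\ge t^{-\beta/2}.
\end{equation}
Let $K(u)=e^{u^2}\tilde\vartheta(u)/(u-u_0)^m$, where $m$ is the order of the zero of $\tilde\vartheta$ at $u_0$. For some $c\ne0$,
\[
\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}K(u)\mathcal D^*(u)w^{-u}du=cw^{-u_0}+O(w^{-\beta}).
\]
For primes, integration by parts replaces $K\mathcal D^*$ by $(K'-K\log w)\mathcal D$. So in both cases the left side is a combination, with coefficients $O(|\log w|)$, of integrals $\int_0^\infty h(w/x)k(x)\,dx/x$. Here $k$ is the inverse Mellin transform of $K/\Gamma$ or of $K'/\Gamma$. Computing $k$ on the line $\Re u=\frac14\log x$ gives $k(x)\ll\exp(-\frac18\log^2x)$. Take $w=tW^{-3}$. The range $|\log x|>\log W$ contributes $o(1)$, and \eqref{hlarge} follows.

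\emph{Step 2: the saddle points for small $z$.} Let
\[
\Sigma=\{i\xi:W^{-7}<|\xi|<1,\ |\arg\xi|<\pi/8\}.
\]
We have $\sum_{m\le x}a_m\chi(m)\ll x\exp(-(\log x)^{0.59})$. For primes this follows from the Vinogradov--Korobov zero-free region \cite[Chapter 9]{Mont}. For squarefree numbers the sum is $O(\sqrt x)$. By partial summation, for $z\in\Sigma$ and $w=tL(z)v$ with $v$ near $1$,
\begin{equation}\label{Ysmall}
|Y|+|\dot Y|\ll t^{-1}\exp(-\ell^{0.57})\ll W^{-2}\lambda|z|.
\end{equation}
On the other hand,
\[
\frac{F_++F_-}2=\sum_{j\ge1}\frac{\xi^{2j}}{2j}\sum_{m\text{ odd}}a_me^{-2jmw}+O(1).
\]
The proof of Proposition \ref{arcs}(a) applies to this sum, because $rV(r)\sim tV(t)$ uniformly for $tW^{-8}\le r\le t$. Thus, uniformly on $\Sigma$,
\[
F_\pm(z,tLv)+ntLv=\lambda L\,(v+1/v+o(1)).
\]
So $w_\pm$ and $D_n$ are defined throughout $\Sigma$, and the proof of \eqref{gap1} is uniform there. Put
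\[
J_\pm(z)=\frac{tL}{2\pi i}\int_{1-i\eta}^{1+i\eta}\exp\bigl(F_\pm(z,tLv)+ntLv\bigr)dv.
\]
By \eqref{laplace} with $\Lambda=\lambda|L|$, we have $J_+/J_-=e^{\hat D}$, where $\hat D=D_n+o(1)$ is holomorphic and $O(\lambda)$ on $\Sigma$.

\emph{Step 3: propagating a cancellation.} Suppose $u_n\le2U-\epsilon$ on $B$ for infinitely many $n$. We may shrink $B$ and assume it lies in the upper half plane. The integrals $J_\pm$ differ from those in \eqref{local} by exponentially smaller terms, because every direction between $i$ and $iL$ is a direction of descent. Hence $e^{\hat D}=-(-1)^n+O(e^{-c\lambda})$ on $B$. So $\hat D=\pi ik_n+O(e^{-c\lambda})$ on $B$ for an integer $k_n$.

In the coordinate $\log\xi$, the domain $\Sigma$ is a rectangle of fixed width and length $7\log W$. By Harnack's inequality, the harmonic measure of $B$ is at least $W^{-C}$ on
\[
\Sigma'=\{i\xi:W^{-6}\le|\xi|\le\tfrac12,\ |\arg\xi|\le\tfrac14\}.
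\]
Since $W=\lambda^{o(1)}$, the two-constants theorem gives $\hat D=\pi ik_n+o(1)$ on $\Sigma'$. By Lemma \ref{gap}, $\Im D_n(i/2)=o(1)$, so $k_n=0$. Now \eqref{gap1} and \eqref{Ysmall} give
\[
|Y(z,w_+)|\le1+CW^{-2}|\dot Y(z,w_+)|\qquad(z\in\Sigma').
\]

Let $tW^{-5}\le|w|\le tW^{-1}$ and $|\arg w|\le1/5$. By Rouch\'e's theorem, $w=w_+(z)$ for some $z\in\Sigma'$ with $|z|\sim2|w|/t$. Isolate the term $l=1$ of \eqref{Y}. The terms with $l>\ell$ are negligible, and we bound $\dot h$ by Cauchy's estimate on disks of relative radius $1/(2\ell)$. This gives
\[
|h(w)|\le W^5+W^{-1}\sup\Bigl\{|h(w')|:\bigl|\log|w'/w|\bigr|\le2\log\ell,\ |\arg(w'/w)|\le1/\ell\Bigr\}.
\]
Start from $w\in[tW^{-4},tW^{-2}]$ and iterate $\lfloor\sqrt\ell\rfloor$ times. All points stay in the permitted range. At the last step use $|h|\le t^{-2}$, together with $W^{-\lfloor\sqrt\ell\rfloor}t^{-2}\to0$. We get $|h(w)|\le3W^5$, which contradicts \eqref{hlarge}.
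\end{proof}

\section{Proof of Theorems \ref{RH} and \ref{sqfree}}

Theorem \ref{alln} and its proof give $\mathcal C\subset\mathcal Z\subset\mathcal C\cup R_4$. Lemma \ref{bias} shows that (i) implies (ii). The converse, the last assertion of Theorem \ref{RH}, and Theorem \ref{sqfree} all follow from the next lemma. We prove it at the end of this section.

\begin{lemma}\label{dense}
In the oscillatory case, $R_4\subset\mathcal Z$.
\end{lemma}

Statement (iii) says that $\Re Q_n(i)>0$ for large $n\equiv3\pmod4$. For these $n$, \eqref{twoarcs} and Lemma \ref{gap} show that $\Re Q_n(i)$ is a positive multiple of
\[
(1+o(1))e^{G_+^\circ}-(1+o(1))e^{G_-^\circ}.
\]
So (i) implies (iii) by Lemma \ref{bias}.

Conversely, (iii) gives $G_+^\circ\ge G_-^\circ-o(1)$ for these $n$. Given a small $w>0$, choose $n\equiv3\pmod4$ within $4$ of $-\partial_wF_-^\circ(i,w)$. Then $w\sim t_nL(i)$, and by convexity
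\[
F_+^\circ(i,w)+nw\ge G_+^\circ\ge G_-^\circ-o(1)\ge F_-^\circ(i,w)+nw-o(1).
\]
Thus $Y(i,w)$ is bounded below. Its Mellin transform is
\[
-2\Gamma(u)(1-2^{-1-u})\zeta(1+u)\mathcal D(u).
\]
This has no singularity on the ray $u>\frac12$, since $L(u,\chi)>0$ there. By Landau's theorem on Mellin transforms of nonnegative functions, it is holomorphic for $\Re u>\frac12$. So is $\mathcal D$, and (i) follows.

\subsection{Proof of Lemma \ref{dense}}
Suppose that $Q_n$ has no zeros in a fixed neighborhood of $z_0\in R_4$ for all large $n$, where $\Im z_0>0$. We rescale $h$ at points where it is extremal, in the manner of P\'olya peaks, and show that the limit cannot exist.

\emph{Step 1: a differential inequality.} We use Landau's bound in Hempel's form \cite{Hempel}: a holomorphic function $f$ on $\D$ that omits $0$ and $1$ satisfies
\[
|f'(0)|\le2|f(0)|\bigl(\bigl|\log|f(0)|\bigr|+5\bigr).
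\]
By \eqref{local}, the two terms of \eqref{twoarcs} can be taken holomorphic near $z_0$. Their ratio omits $0$ and $-1$. Hence $|D_n'|\le C(1+|\Re D_n|)$ on a closed disk $B$ centered at $z_0$. By Lemma \ref{gap},
\begin{equation}\label{schottky}
\Bigl|\partial_zY+\frac{L'}L\dot Y\Bigr|\le C(1+|\Re Y|)+o(|\dot Y|)\quad\text{at }(z,w_+(z)),\quad z\in B.
\end{equation}
Note that $L'\ne0$ on $B$, since $2LL'=-\log(1+z^2)/(2z)$.

\emph{Step 2: comparing rays.} Let $\phi_0=\arg L(z_0)$. Let $J$ be a closed interval centered at $\phi_0$, all of whose points are values of $\arg L$ in the interior of $B$. For $0<T<1$ put $\omega_T(r)=r^\beta\min(1,r/T)^2$ and
\[
M_T(\phi)=\max_{r>0}\omega_T(r)|h(re^{i\phi})|,\qquad N_T(\phi)=\max_{r>0}\omega_T(r)|\dot h(re^{i\phi})|.
\]
We claim that, uniformly in $T$ and in $\phi\in J$,
\begin{equation}\label{bernstein}
N_T(\phi)\le C(1+M_T(\phi)).
\end{equation}

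Suppose not. Choose $T_j$ and $\phi_j\to\phi$ for which the corresponding maxima satisfy $N_j/(1+M_j)\to\infty$. Let $N_j$ be attained at $w_j=r_je^{i\phi_j}$. Then $r_j\to0$. Since $\omega_T$ is increasing, the Taylor coefficients of
\[
z\mapsto\omega_{T_j}(r_j)\dot Y(z,w_j)/N_j
\]
have modulus at most $2$, with equality for the coefficient of $z$. A subsequence therefore converges on $\D$ to a function $\Xi\not\equiv0$. With the same normalization, $Y$ and $\partial_zY$ tend to $0$ on $B$.

Choose $z_*$ in the interior of $B$ with $\arg L(z_*)=\phi$ and $\Xi(z_*)\ne0$. Choose $n_j$ with $t_{n_j}|L(z_*)|\sim r_j$. By Hurwitz's theorem there are $z_j\to z_*$ such that $w_+(z_j)=w_j$ for $n=n_j$. Then \eqref{schottky} gives $L'(z_*)\Xi(z_*)=0$. This contradiction proves \eqref{bernstein}.

Since $\partial_\phi h(re^{i\phi})=i\dot h(re^{i\phi})$, Gronwall's inequality now gives
\[
M_T(\phi)+N_T(\phi)\le C(1+M_T(\phi_0))\qquad(\phi\in J).
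\]

\emph{Step 3: the limit function.} If $r^\beta h(re^{i\phi_0})$ were bounded, its Mellin transform would show that $\mathcal D$ is holomorphic for $\Re u>\beta$. This contradicts Lemma \ref{kernel}(c). Hence $M_T(\phi_0)\to\infty$ as $T\to0$.

Take $T_j\to0$, let $M_{T_j}(\phi_0)$ be attained at $r_j$, and put $m_j=|h(r_je^{i\phi_0})|$. Then $m_jr_j^\beta\to\infty$ and $r_j\to0$. By Step 2, the functions $H_j(w)=h(r_jw)/m_j$ satisfy
\begin{equation}\label{Hbound}
|H_j(w)|+|\dot H_j(w)|\le C\max(|w|^{-\beta},|w|^{-\beta-2})\qquad(\arg w\in J).
\end{equation}
A subsequence converges inside this sector to a holomorphic function $H$ with $|H(e^{i\phi_0})|=1$.

By Lemma \ref{kernel}(b) and Mellin inversion, $\int_0^\infty h^*(w/x)\vartheta(x)\,dx/x=O(|w|^{-\beta})$. Replace $w$ by $r_jw$. Divide by $m_j$ in the squarefree case, and by $m_j\log(1/r_j)$ in the prime case. In the prime case, \eqref{frullani} and \eqref{Hbound} show that $h^*(r_jw)/(m_j\log(1/r_j))\to H(w)$, with a majorant of polynomial growth at $0$ and $\infty$. So in both cases
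\begin{equation}\label{meanzero}
\int_0^\infty H(w/x)\vartheta(x)\frac{dx}x=0.
\end{equation}

\emph{Step 4: positivity.} For $\tau>0$ and $z=i\xi$ near $z_0$, put
\[
\mathcal Y_\tau(z)=\sum_{l\text{ odd}}\frac{\xi^l}lH(l\tau L(z)).
\]
Choose $n_j$ with $t_{n_j}\sim\tau r_j$, and divide \eqref{schottky} by $m_j$. In the limit, $|\mathcal Y_\tau'|\le C|\Re\mathcal Y_\tau|$ near $z_0$. By \eqref{meanzero},
\[
\int_0^\infty\Re\mathcal Y_{1/x}(z_0)\vartheta(x)\frac{dx}x=0.
\]
Because $\vartheta>0$, some $\tau$ has $\Re\mathcal Y_\tau(z_0)=0$. For this $\tau$, Gronwall's inequality shows that $\mathcal Y_\tau$ equals a constant $b$ near $z_0$. Replacing $H(w)$ by $H(\tau w)$, we may assume $\tau=1$.

\emph{Step 5: continuation to the origin.} The function $y\Li_2'(y)=-\log(1-y)$ is starlike. So $\Li_2$ is convex by Alexander's theorem, and the odd branch of $\frac12\sqrt{\Li_2(\xi^2)}$ is univalent on $\D$ with starlike image. Its inverse $\xi(v)=2v+O(v^3)$ is holomorphic along the segment $[0,L(z_0)]$. By analytic continuation,
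\begin{equation}\label{functional}
H(v)=\frac b{\xi(v)}-\sum_{l\ge3\text{ odd}}\frac{\xi(v)^{l-1}}lH(lv),\qquad v\in(0,L(z_0)].
\end{equation}
On the ray $\arg v=\phi_0$, the function $H$ is bounded at infinity. Therefore, if $H(v)=O(|v|^a)$ as $v\to0$ for some real $a$, the sum in \eqref{functional} is $O(|v|^{a+2})$.

Starting from $a=-\beta-2$, we find $vH(v)\to b/2$. Multiply \eqref{meanzero} by $w$ and let $w\to0$ along the ray. This gives $b\int_0^\infty\vartheta(x)\,dx=0$, so $b=0$. Iterating \eqref{functional} now gives $H(v)=O(|v|^a)$ for every $a$.

Hence the Mellin transform of $r\mapsto H(re^{i\phi_0})$ converges absolutely on $\Re u=0$. By \eqref{meanzero} its product with $\tilde\vartheta$ vanishes. The zeros of $\tilde\vartheta$ are isolated, so $H$ vanishes on the ray. This contradicts Step 3. \qed

\section{Proof of Lemma \ref{phases}}

Put $\nu(y)=(\Re\sqrt y)^2=(|y|+\Re y)/2$. This function is convex and positively homogeneous, and it increases with $\Re y$ and with $|\Im y|$. For $c>0$,
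\begin{equation}\label{parabola}
\nu(a+ib)\ge c\iff b^2\ge4c(c-a).
\end{equation}
Write $\Phi^{(k)}=\Phi_{h/k}$ for reduced $h/k$. For odd $k$ we have $\Phi^{(2k)}(z)=\Phi^{(k)}(-z)$. Let $M=\max(f_1,f_2)^2$. We first prove that for $0<|z|\le1$,
\begin{equation}\label{goal}
M(z)\ge\frac{\pi^2}{28}|z|>0.352|z|,\qquad\nu(\Phi^{(k)}(z))<M(z)\quad(k=3,5,6,10).
\end{equation}

For an odd prime $p$, the function $\Phi^{(p)}$ for squarefree parts is the convex combination of $\Li_2$ and the function $\Phi^{(p)}$ for prime parts with weights $1/(p+1)$ and $p/(p+1)$. So it is enough to prove \eqref{goal} for primes, where
\[
\Phi^{(6)}(z)=\sum_{l\ge1}\cos\Bigl(\frac{\pi l}3\Bigr)\frac{z^l}{l^2},\qquad\Phi^{(5)}(z)=-\frac14\Li_2(z)+\frac1{20}\Li_2(z^5).
\]
By symmetry we work in the right half disk, with $f_1^2$ in place of $M$. There $f_1$ is harmonic, while $|z|^{1/2}$ and $\nu(\Phi^{(k)})^{1/2}$ are subharmonic. By the maximum principle, we need only check the unit circle and the imaginary axis.

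\subsection{The Circle}
Let $z=e^{i(\pi-x)}$ with $0<x\le\pi$. We show that
\begin{equation}\label{circle}
\nu(\Phi^{(6)}(z))<x^2/7\le\nu(\Li_2(z)).
\end{equation}
The right half circle corresponds to $x\ge\pi/2$, and $z\mapsto-\bar z$ replaces $x$ by $\pi-x$. So \eqref{circle} gives the bound on $M$ and the cases $k=3,6$.

We have
\[
\Li_2(z)=\frac{x^2}4-\frac{\pi^2}{12}+ib,\qquad b=\int_0^x\log\Bigl(2\cos\frac v2\Bigr)dv.
\]
Put $y=x^2/\pi^2$. By \eqref{parabola}, we need $b/x\ge\frac\pi{\sqrt{21}}\sqrt{1-9y/7}$ for $y\le7/9$. The series $b/x=\log2-\frac{\pi^2}{24}y-\frac{\pi^4}{960}y^2-\cdots$ has negative coefficients after the first, and it vanishes at $y=1$. Thus
\begin{align*}
b/x&\ge0.693-0.412y-0.102y^2-0.181y^3,\\
\tfrac\pi{\sqrt{21}}\sqrt{1-9y/7}&\le0.686-0.440y-0.141y^2-0.091y^3.
\end{align*}
The difference of the right sides is at least $0.007+0.005y^2$ for $y\le7/9$.

For $x\le2\pi/3$,
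\[
\Phi^{(6)}(z)=\frac{x^2}4-\frac{\pi^2}{18}+ib,\qquad b=\frac12\int_0^x\log|1+2\cos v|\,dv.
\]
The formula for $b$ holds on all of $[0,\pi]$. There $b$ increases up to $x=\pi/2$ and then decreases to $0$, so $b\ge0$. Put $y=9x^2/(4\pi^2)$ and $C_0=\pi\sqrt{2/63}=0.5597\ldots$. By \eqref{parabola}, we need $b/x<C_0\sqrt{1-6y/7}$. Expand
\[
\frac bx=\frac{\log3}2-\sum_{j\ge1}\frac{(1-9^{-j})\zeta(2j)}{2j(2j+1)}y^j,\qquad C_0\sqrt{1-\frac{6y}7}=C_0-\sum_{j\ge1}\frac{r_j}{2j(2j+1)}y^j.
\]
We have $\frac12\log3<C_0$, $r_1<1.44<\frac89\zeta(2)$, $r_2<1.03<\frac{80}{81}\zeta(4)$ and $r_3<1$. Also
\[
\frac{r_{j+1}}{r_j}=\frac67\cdot\frac{(2j-1)(2j+3)}{2j(2j+1)}<1,\qquad(1-9^{-j})\zeta(2j)>1.
\]
So the inequality holds term by term.

For $2\pi/3\le x\le\pi$, both $b$ and $\Re\Phi^{(6)}=\pi^2/36+(\pi-x)^2/4$ decrease. This proves \eqref{circle}.

\subsection{The Imaginary Axis}
For $0<r\le1$,
\[
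\Li_2(ir)=-\frac12\int_0^r\frac{\log(1+v^2)}v\,dv+i\int_0^r\frac{\arctan v}v\,dv.
\]
The first integrand increases and the second decreases. Since $\Li_2(i)=-\pi^2/48+0.91596\ldots i$, we get $\nu(\Li_2(ir))\ge r\nu(\Li_2(i))>0.3665r$. Next,
\begin{align*}
\Im\Phi^{(6)}(ir)&=\Bigl(\frac r2+\frac{r^3}9+\frac{r^5}{50}\Bigr)-\Bigl(\frac{r^7}{98}+\frac{r^9}{81}+\frac{r^{11}}{242}\Bigr)+\cdots,\\
\Re\Phi^{(6)}(ir)&=\frac{r^2}8-\Bigl(\frac{r^4}{32}+\frac{r^6}{36}+\frac{r^8}{128}\Bigr)+\Bigl(\frac{r^{10}}{200}+\frac{r^{12}}{144}+\frac{r^{14}}{392}\Bigr)-\cdots.
\end{align*}
In each series the blocks alternate in sign and decrease. Hence $0\le\Im\Phi^{(6)}(ir)\le0.6312r$ and $\Re\Phi^{(6)}(ir)\le r^2/8-r^4/32\le3r/32$. It follows that $\nu(\Phi^{(6)}(\pm ir))<0.366r$.

\subsection{The Other Denominators}
On both the circle and the axis, $-\Re\Li_2(z)\le0.823|z|$ and $|\Im\Li_2(z)|\le1.015|z|$. On the circle the extreme values occur at $z=-1$ and $z=e^{i\pi/3}$. Therefore
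\[
\nu(\Phi^{(5)}(z))\le\Bigl(\frac{1.065}4+\frac{\zeta(2)}{20}\Bigr)|z|<0.35|z|
\]
on these sets, which completes \eqref{goal}.

For general $k$, an Euler product gives
\[
|\Phi^{(k)}(z)|\le|z|\sum_{l\ge1}\frac{|c_{k/(k,l)}|}{l^2}=|z|\,\zeta(2)\prod_{p^j\|k}d(p^j).
\]
For primes, $d(p^j)=(p+2)/p^{2j}$. For odd squarefree parts the same formula holds at $p=2$. At odd $p$ we then have $d(p)=2/p^2$, and $d(p^j)=(p^2+2)/p^{2j}$ for $j\ge2$. In both cases $d(2)=1$, $d(3)\le5/9$, $d(4)=1/4$, $d(5)\le7/25$, and all other values are at most $9/49$. So for $k\notin\{1,2,3,4,5,6,10\}$ the product is at most $9/49$, and $|\Phi^{(k)}(z)|<0.31|z|<M(z)$. For irrational $\theta$, $\Phi_\theta=0$.

Finally, $f_4(i)^2=\pi^2/24>0.37>M(i)$. If $z=\pm ire^{i\psi}$ with $\pi/8\le|\psi|\le\pi/2$, then by subadditivity of $\nu$,
\[
f_4(z)^2\le\frac{r^2}8\sum_{l\ge1}\frac{1+\cos2l\psi}{l^2}=\frac{r^2}8\Bigl(\frac{\pi^2}{12}+\Bigl(\frac\pi2-|\psi|\Bigr)^2\Bigr)<0.28r<M(z).
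\]
Such a point is not in $R_4$. \qed

\end{document}
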